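\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{Small prime solutions of $a_1p_1+a_2p_2+a_3p_3=b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a_1,a_2,a_3,b$ be odd and pairwise coprime, with the $a_j$ of mixed sign and of size at most $A$. We prove that $a_1p_1+a_2p_2+a_3p_3=b$ has a solution in primes with $|a_j|p_j\ll_\eps |b|+A^{3+\eps}$, and we count the solutions asymptotically. In this case of a problem of Baker, the best exponent known was $21+\eps$, and $5+\eps$ under the generalised Riemann hypothesis. For coefficients of comparable size our range reaches the square-root barrier of the circle method.

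The number of solutions is written as an integral of traces. The main step is an estimate for Type I and Type II sums weighted by a product of two arbitrary periodic functions.
\end{abstract}

\maketitle

\section{Introduction}

We prove a form of Vinogradov's three primes theorem which allows large coefficients.

\begin{theorem}\label{thm:main}
Fix $\eps,B>0$ and $w_1,w_2,w_3\in C_c^\infty((0,\infty))$. Let $a_1,a_2,a_3$ be pairwise coprime non-zero integers with $|a_1|\le|a_2|\le|a_3|$, let $b\in\Z$ and let $X\ge3$. Suppose that
\[
|a_2|\,a_3^2\le X^{1-\eps}\qquad\text{and}\qquad (b,a_1a_2a_3)\le(\log X)^B .
\]
Then
\[
\sum_{a_1n_1+a_2n_2+a_3n_3=b}\ \prod_{j=1}^3\Lambda(n_j)\,w_j\Big(\frac{|a_j|n_j}{X}\Big)
=\frac{X^2}{|a_1a_2a_3|}\Big(\mathfrak S\,\mathfrak J(b/X)+O\big((\log X)^{-B}\big)\Big).
\]
Here $\mathfrak J$ is the convolution of the three functions $x\mapsto w_j(\operatorname{sgn}(a_j)x)$, and $\mathfrak S=\prod_p\sigma_p(b)$, where
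\begin{equation}\label{eq:sigma}
\sigma_p(b)=\begin{cases}
1+(p-1)^{-3}&\text{if $p$ divides neither $a_1a_2a_3$ nor $b$,}\\
1-(p-1)^{-2}&\text{if $p$ divides exactly one of them,}\\
1+(p-1)^{-1}&\text{if $p$ divides both.}
\end{cases}
\end{equation}
The implied constant depends only on $\eps$, $B$ and the $w_j$.
\end{theorem}

This gives a bound for the smallest solution.

\begin{corollary}\label{cor:baker}
Let the $a_j$ be as above and put $A=|a_3|$. Suppose that $(b,a_1a_2a_3)\le2$ and $b\equiv a_1+a_2+a_3\pmod 2$, and consider the equation
\begin{equation}\label{eq:baker}
a_1p_1+a_2p_2+a_3p_3=b .
\end{equation}
\begin{enumerate}
\item[(i)] If the $a_j$ are of mixed sign, there is a solution in primes with $\max_j|a_j|p_j\ll_\eps|b|+|a_2|A^{2+\eps}$.
\item[(ii)] If the $a_j$ are positive, there is a solution in primes whenever $b\ge C_\eps a_2A^{2+\eps}$.
\end{enumerate}
\end{corollary}

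\begin{remarks}
The quantity $|a_2|A^{2+\eps}$ is at most $A^{3+\eps}$, and also at most $|a_1a_2a_3|A^{1+\eps}$. The constants are ineffective.

We do not determine the best possible exponent, which lies between $2$ and $3$. To see the lower bound, let $a\ge3$ be odd. Any solution of $(a-2)p_1+ap_2-(a+2)p_3=1$ has $a\mid 2(p_1+p_3)+1$, so one of the three terms has size $\gg a^2$.

The condition on $(b,a_1a_2a_3)$ is needed only because of possible zeros of $L$-functions near the line $\operatorname{Re}s=1$. We shall show that it can be deleted from both results under the following hypothesis.
\begin{equation}\tag{Z}
\text{For some $\delta>0$, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>1-\delta$.}
\end{equation}
We understand that a proof of (Z) has recently been announced by OpenAI. Theorem \ref{thm:main} and Corollary \ref{cor:baker} do not depend on it.
\end{remarks}

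\subsection{Prior results}
The problem of bounding the least prime solution of \eqref{eq:baker} comes from Baker's work on Diophantine inequalities \cite{Bak}. Liu and Tsang \cite{LT} proved a bound of the shape $|a_j|p_j\ll|b|+A^{C}$, assuming the parity condition and that any three of $a_1,a_2,a_3,b$ are coprime. The infimum of the admissible $C$ is called Baker's constant. The values $4190$, $45$, $38$ and $25$ were obtained by Choi \cite{Choi}, Liu and Wang \cite{LW}, Li \cite{Li}, and Ching and Tsang \cite{CT}. Under the generalised Riemann hypothesis, Choi, Liu and Tsang \cite{CLT} found solutions with $p_j\ll|b|+A^{4+\eps}$, which corresponds to $C=5+\eps$.

In that generality the problem contains Linnik's theorem, as one sees by taking $a_1=1$ and $a_2=a_3=-q$. Pairwise coprimality excludes such examples, and we prove nothing about them. The closest earlier result is that of Choi and Kumchev \cite{CK}, who also strengthen the coprimality hypothesis and obtain
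\[
|a_j|p_j\ll|b|+|a_1a_2a_3|^{20/3}A(\log A)^{26}.
\]
Corollary \ref{cor:baker} replaces $20/3$ by $1+\eps$. For the different question of typical coefficients, see Dede \cite{Dede}.

\subsection{Outline of the argument}
Suppose that the $a_j$ all have size $A$ and the primes have size $P$. One expects about $P^2/A$ weighted solutions. The usual treatment of the minor arcs bounds one exponential sum pointwise and the other two in $L^2$. A pointwise bound $P^{3/4}$ then requires $P>A^4$, and even square-root cancellation would require $P>A^2$. Theorem \ref{thm:main} covers $P\ge A^{2+\eps}$.

We keep the congruence modulo $D=|a_1a_2a_3|$ which \eqref{eq:baker} implies, and apply the circle method only to the quotient by $D$. Modulo $a_k$ the congruence involves just two of the primes. The integrand is therefore the trace of a product of three matrices, the first of which records $p_1$ modulo $a_2$ and modulo $a_3$. Parseval's identity handles two of the matrices with no loss of a power of $A$. It remains to save a power of $\log P$ in the operator norm of the third, that is, in sums
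\begin{equation}\label{eq:model}
\sum_{n\asymp P}\Lambda(n)F(n)G(n)e(n\theta/qq')
\end{equation}
where $F$ and $G$ are arbitrary bounded functions of periods $q=|a_2|$ and $q'=|a_3|$.

We estimate \eqref{eq:model} by Type I and Type II sums. Green and Sawhney \cite{GS} treat such sums over an imaginary quadratic field, for a product of arbitrary functions of the two coordinates. They remove factors by Cauchy--Schwarz and then use the average over the other variable to spread out the resulting differences. The same two devices are used here, with residues in place of coordinates. The first takes the form of the $q$-analogue of van der Corput's method \cite{HB}. The second needs only the spacing of fractions, and no higher Gowers norms appear.

On the major arcs, the same estimate shows that \eqref{eq:model} can be large only if $F$ correlates with a Dirichlet character. We cannot rule out that the primes correlate with a character of large conductor. However, $p_1$ and $p_2$ are linked by $a_1p_1+a_2p_2\equiv b\pmod{a_3}$, so two such characters meet in a Jacobi sum, which is small. Only small conductors remain, and the Siegel--Walfisz theorem deals with them.

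\subsection{Organization}
Section \ref{sec:prelim} contains four elementary lemmas. Section \ref{sec:setup} states the estimate for \eqref{eq:model} and reduces it to Type I and Type II bounds, which are proved in Sections \ref{sec:typeI} and \ref{sec:typeII}. Section \ref{sec:frame} deduces the main results, given an evaluation of the major arcs. That evaluation occupies Section \ref{sec:major}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The notation $m\sim M$ means $M<m\le2M$, and $\E$ is a uniform average. For a function on $\R$ we put $\widehat w(y)=\int w(x)e(-xy)\,dx$. A bar over a residue class denotes its inverse. A fraction $v/s$ in a summation is always in lowest terms, with $s\ge1$. The letter $C$ denotes an absolute constant, and $c$ a positive constant depending on the fixed parameters. Both may change from line to line.

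\section{Functions on residue classes}\label{sec:prelim}

We identify functions on $\Z/q\Z$ with functions of period $q$, and give $\Z/q\Z$ the uniform probability measure. For such a function $F$ and a Dirichlet character $\chi$ modulo $q$, put
\[
\widehat F(a)=\E_xF(x)e(-ax/q),\qquad
\widetilde F(\chi)=\frac1{\phi(q)}\sum_{x\bmod q}F(x)\overline{\chi(x)},\qquad
\|F\|_\times=\Big(\sum_\chi|\widetilde F(\chi)|^4\Big)^{1/4}.
\]
The last two depend only on the values of $F$ on the units. Since $\sum_\chi|\widetilde F(\chi)|^2\le\|F\|_\infty^2$, we have
\begin{equation}\label{eq:times}
\|F\|_\times^2\le\|F\|_\infty\max_\chi|\widetilde F(\chi)| .
\end{equation}
If $F$ is supported on the units, then $\E_x\overline{F(x)}F(\lambda x)=\frac{\phi(q)}q\sum_\chi|\widetilde F(\chi)|^2\chi(\lambda)$. In that case
\begin{equation}\label{eq:auto}
|\widehat F(0)|\le\|F\|_\times\qquad\text{and}\qquad \E_\lambda\big|\E_x\overline{F(x)}F(\lambda x)\big|^2\le\|F\|_\times^4 .
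\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\Phi$ have period $q$, let $t\ge1$ be coprime to $q$, and let $\omega$ be a Schwartz function. For $N>0$ and $\vartheta\in\R$,
\[
\frac1N\sum_{n\in\Z}\omega\Big(\frac nN\Big)\Phi(tn)e\Big(\frac{tn\vartheta}q\Big)
=\sum_{v/s:\ s\mid t}\widehat\Phi(-v\bar s)\,\widehat\omega\Big(\frac{Nt}q\Big(\frac vs-\vartheta\Big)\Big).
\]
\end{lemma}

\begin{proof}
Expand $\Phi$ in additive characters and apply Poisson summation. The left side becomes $\sum_{k\in\Z}\widehat\Phi(-k\bar t)\,\widehat\omega(N(k-t\vartheta)/q)$. Now write $k/t=v/s$.
\end{proof}

\begin{lemma}\label{lem:frac}
Consider the fractions $v/s$ with $s\le2S$, $(s,q)=1$ and $|v/s-\vartheta|\le\delta$. At most $1+8\delta S^2/q$ of them have $v\bar s$ in a given class modulo $q$.
\end{lemma}

\begin{proof}
If $v/s\ne v'/s'$ lie in the same class, then $vs'-v's$ is a non-zero multiple of $q$. The two fractions therefore differ by at least $q/(4S^2)$.
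\end{proof}

The next lemma is the standard bound for Jacobi sums, in a form valid for all moduli.

\begin{lemma}\label{lem:jacobi}
For any characters $\chi,\chi'$ modulo $q$ and any integer $h$,
\[
\big|\E_x\chi(x)\chi'(h-x)\big|\le\big((h,q)/\cond\chi\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be any character modulo $Q$ and let $d=(a,Q)$. The function $|\widehat\psi|$ is constant on the orbit of $a$ under the units, which has $\phi(Q/d)\ge\phi(Q)/d$ elements. Parseval's identity therefore gives
\begin{equation}\label{eq:gauss}
|\widehat\psi(a)|^2\le(a,Q)/Q .
\end{equation}
By the Chinese remainder theorem we may assume that $q$ is a prime power, and we may assume that $\chi$ is not principal. Let $Q$ be the larger of the two conductors, and regard $\chi$ and $\chi'$ as characters modulo $Q$. This does not change the average. One of the two is now primitive, so its Fourier transform is supported on the units. Hence
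\[
\E_x\chi(x)\chi'(h-x)=\sum_{a\bmod Q}\widehat\chi(a)\widehat{\chi'}(a)e(ah/Q)
=Q\,\widehat\chi(1)\,\widehat{\chi'}(1)\,\widehat{\overline{\chi\chi'}}(-h).
\]
By \eqref{eq:gauss} this has modulus at most $((h,Q)/Q)^{1/2}$.
\end{proof}

A kernel $K(x,y)$ on $\Z/q\Z\times\Z/q'\Z$ defines an operator $KG(x)=\E_yK(x,y)G(y)$. Its Hilbert--Schmidt norm is given by $\|K\|_{\HS}^2=\E_{x,y}|K(x,y)|^2$.

\begin{lemma}\label{lem:cut}
Suppose that $|K(x,y)|\le H$ everywhere, and that $|\E_{x,y}K(x,y)F(x)G(y)|\le\gamma$ whenever $|F|,|G|\le1$. Then $\|K\|_{\op}^4\le H^3\gamma$.
\end{lemma}

\begin{proof}
We have $\|K\|_{\op}^4\le\tr\big((KK^*)^2\big)=\E\,K(x,y)\overline{K(x',y)K(x,y')}K(x',y')$. Apply the hypothesis for each fixed $x',y'$.
\end{proof}

\section{Reduction to Type I and Type II sums}\label{sec:setup}

The following setting is in force here and in Sections \ref{sec:typeI} and \ref{sec:typeII}. Fix $0<\eta<1/10$ and $w\in C_c^\infty((0,\infty))$. Implied constants may depend on both. Let $P$ be large, let $q,q'\le P^{1/2-\eta}$ be coprime positive integers, and let $F,G$ be functions of periods $q,q'$ with $|F|,|G|\le1$. Let $\theta\in\R$ and put
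\[
H(n)=F(n)G(n)e\Big(\frac{n\theta}{qq'}\Big),\qquad L=\frac P{qq'},\qquad V=P^{\eta/10},\qquad
\kappa(\theta)=\max_{r\ge1}\frac1{r+L\|r\theta\|}.
\]
Note that $L\ge V^{20}$. Finally, put
\[
\gamma=\begin{cases}\min\big(\kappa(\theta)^{1/4},\|F\|_\times\big)&\text{if }|\theta|\le P^{-\eta},\\
\kappa(\theta)^{1/4}&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:key}
We have $\sum_n\Lambda(n)w(n/P)H(n)\ll P(\log P)^2\big(\gamma+V^{-1/12}\big)$.
\end{proposition}

This follows from two estimates, in which $F$ and $G$ are supported on the units and $|\alpha_m|,|\beta_n|\le1$.

\begin{proposition}[Type I]\label{prop:I}
We have
\[
\Sigma_{\mathrm I}:=\sum_{m\le P^{1/4}}\alpha_m\sum_nw(mn/P)H(mn)\ll P(\log P)\big(\gamma+V^{-1}\big).
\]
\end{proposition}

\begin{proposition}[Type II]\label{prop:II}
If $M\ge N\ge P^{1/4}$ and $MN\asymp P$, then
\[
\Sigma_{\mathrm{II}}:=\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_nH(mn)\ll P\big(\gamma+V^{-1/12}\big).
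\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:key}, assuming Propositions \ref{prop:I} and \ref{prop:II}]
Restricting $F$ and $G$ to the units changes the sum by $O(\log^2P)$, so we may do this. Let $U=P^{1/4}$. For arguments exceeding $U$, Vaughan's identity \cite[Chapter 13]{IK} reads
\[
\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1),
\]
where a subscript restricts the support. Both bracketed convolutions are bounded by the logarithm.

In the first term write $\log n=\log(P/m)+\log(mn/P)$. This gives two Type I sums, one with $w(x)\log x$ in place of $w(x)$. In the second term, the part where the argument of the bracket is at most $U$ is also of Type I. In the rest of that term, and in the third term, both variables exceed $U$. We split these into $O(\log P)$ dyadic pieces and separate the variables in $w(mn/P)$ by Mellin inversion. Each piece is then $O(\log P)$ times an average of Type II sums.
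\end{proof}

\section{Traces and main proof framework}\label{sec:frame}

We adopt the hypotheses of Theorem \ref{thm:main}, assuming as we may that $\eps<1/10$ and that $X$ is large. Put
\[
\LL=\log X,\quad D=|a_1a_2a_3|,\quad P_j=X/|a_j|,\quad L=X/D,\quad \ell(\mathbf n)=a_1n_1+a_2n_2+a_3n_3 .
\]
For $j\ne k$ we have $|a_j|a_k^2\le|a_2|a_3^2\le X^{1-\eps}$. It follows that
\begin{equation}\label{eq:sizes}
X^{1/2}\le P_j\le X,\qquad |a_k|\le P_j^{(1-\eps)/2}\quad(j\ne k),\qquad L\ge X^\eps .
\end{equation}

\subsection{Three congruences as a trace}
Indices are read modulo $3$. Let $q_1,q_2,q_3$ be pairwise coprime, with $(a_j,q_k)=1$ for $j\ne k$, and let $b_1,b_2,b_3\in\Z$. For finitely supported $f_1,f_2,f_3$, let $\mathcal T(f_1,f_2,f_3)$ be the sum of $f_1(n_1)f_2(n_2)f_3(n_3)$ over the solutions of
\begin{equation}\label{eq:three}
a_{k+1}n_{k+1}+a_{k+2}n_{k+2}\equiv b_k\pmod{q_k}\qquad(k=1,2,3).
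\end{equation}
Define a kernel on $\Z/q_{j+1}\Z\times\Z/q_{j+2}\Z$ by
\[
K_j(x,y)=\frac{q_{j+1}q_{j+2}}{P_j}\sum_{\substack{n\equiv x\bmod q_{j+1}\\ n\equiv y\bmod q_{j+2}}}f_j(n).
\]
It satisfies
\begin{equation}\label{eq:bil}
\E_{x,y}K_j(x,y)F(x)G(y)=\frac1{P_j}\sum_nf_j(n)F(n)G(n).
\end{equation}
Let $J_k$ be the unitary operator on $L^2(\Z/q_k\Z)$ given by $J_kF(x)=F(y)$, where $a_{k+1}x+a_{k+2}y\equiv b_k$. Multiplying out the matrices, we find that
\begin{equation}\label{eq:trace}
\mathcal T(f_1,f_2,f_3)=\frac{P_1P_2P_3}{q_1q_2q_3}\tr(K_1J_3K_2J_1K_3J_2).
\end{equation}

\subsection{The minor arcs}
The sum in Theorem \ref{thm:main} equals $\int_0^1I(\theta)\,d\theta$, where
\[
I(\theta)=\sum_{\ell(\mathbf n)\equiv b\bmod D}e\Big(\theta\,\frac{\ell(\mathbf n)-b}D\Big)\prod_{j=1}^3\Lambda(n_j)w_j(n_j/P_j).
\]
Let $R=\LL^{B_1}$, where $B_1$ is a large constant. Let $\mathfrak M\subset\R/\Z$ be the union of the arcs $|\theta-h/r|\le R/L$ with $r\le R$ and $(h,r)=1$. These arcs are disjoint. On the complement $\mathfrak m$ we have $r+L\|r\theta\|\ge R$ for every $r\ge1$.

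\begin{lemma}\label{lem:minor}
We have $\int_{\mathfrak m}|I(\theta)|\,d\theta\ll X^2D^{-1}\LL^{4}R^{-1/16}$.
\end{lemma}

\begin{proof}
Take $q_k=|a_k|$, $b_k=b$ and $f_j(n)=\Lambda(n)w_j(n/P_j)e(a_jn\theta/D)$. Then \eqref{eq:three} is equivalent to $\ell(\mathbf n)\equiv b\pmod D$, so \eqref{eq:trace} gives
\[
|I(\theta)|\le\frac{X^2}D\,L\,\|K_1\|_{\op}\|K_2\|_{\HS}\|K_3\|_{\HS}.
\]
Here $a_j/D=\pm1/(q_{j+1}q_{j+2})$ and $P_j/(q_{j+1}q_{j+2})=L$. Parseval's identity, applied in each class modulo $q_{j+1}q_{j+2}$, shows that
\[
\int_0^1\|K_j\|_{\HS}^2\,d\theta=\frac{q_{j+1}q_{j+2}}{P_j^2}\sum_n|f_j(n)|^2\ll\frac{\LL^2}L .
\]
The kernel $K_1$ is $O(\LL)$. By \eqref{eq:sizes}, Proposition \ref{prop:key} applies with $P=P_1$ and $\eta=\eps/4$. For $\theta\in\mathfrak m$ and $|F|,|G|\le1$, it bounds \eqref{eq:bil} with $j=1$ by $O(\LL^2R^{-1/4})$. Lemma \ref{lem:cut} now gives $\|K_1\|_{\op}\ll\LL^{5/4}R^{-1/16}$ on $\mathfrak m$, and Cauchy--Schwarz in $\theta$ completes the proof.
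\end{proof}

\subsection{Proof of the main results}
The following is proved in Section \ref{sec:major}.

\begin{proposition}\label{prop:major}
For each fixed $B_1>0$,
\[
\int_{\mathfrak M}I(\theta)\,d\theta=\frac{X^2}D\Big(\mathfrak S\,\mathfrak J(b/X)+O(\LL R^{-1/2})\Big).
\]
Under \textup{(Z)}, this holds with no condition on $(b,D)$.
\end{proposition}

Theorem \ref{thm:main} follows from this and Lemma \ref{lem:minor} on taking $B_1=16(B+4)$.

\begin{proof}[Proof of Corollary \ref{cor:baker}]
Take the $w_j$ non-negative, and positive on $[1/10,10]$. In case (i) let $X=C_\eps(|b|+|a_2|A^{2+\eps})$, and in case (ii) let $X=b$. Then $X\ge(|a_2|A^2)^{1+\eps/3}$ and $\mathfrak J(b/X)\gg1$. The parity condition says that $2$ divides both or neither of $D$ and $b$, so $\mathfrak S\gg1$. If $C_\eps$ is large, the sum in Theorem \ref{thm:main} is therefore $\gg X^2/D$.

Each value of $n_j$ occurs in $O(X|a_j|/D)$ solutions in the relevant range. So the solutions in which $n_j$ is a proper prime power contribute $O(\LL^3P_j^{-1/2}X^2/D)$, which is negligible.
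\end{proof}

\section{Type I sums up to $P^{1/4}$}\label{sec:typeI}

\begin{proof}[Proof of Proposition \ref{prop:I}]
Only those $m$ with $(m,qq')=1$ contribute. Apply Lemma \ref{lem:poisson} with modulus $qq'$, $\Phi=FG$, $t=m$ and $N=P/m$. Since $\widehat{FG}(a)=\widehat F(a\overline{q'})\widehat G(a\bar q)$, summing over the multiples $m$ of each $s$ gives
\begin{equation}\label{eq:I}
\Sigma_{\mathrm I}\ll P\log P\sum_{\substack{v/s:\ s\le P^{1/4}\\(s,qq')=1}}\frac1s\,\big|\widehat F(-v\overline{sq'})\,\widehat G(-v\overline{sq})\big|\,\Big|\widehat w\Big(L\Big(\frac vs-\theta\Big)\Big)\Big| .
\end{equation}
Let $\delta=V/L$. As $\widehat w$ decays rapidly, the fractions with $|v/s-\theta|>\delta$ contribute $O(1/P)$ to the sum. We discard them.

Consider the terms with $s\sim S$, where $V\le S\le P^{1/4}$. We have
\[
\frac{\delta S^2}{\min(q,q')}\le\frac{V\max(q,q')}{P^{1/2}}\le1 .
\]
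By Lemma \ref{lem:frac}, each Fourier coefficient of $F$, and each of $G$, occurs in $O(1)$ of these terms. By Cauchy--Schwarz and Parseval they contribute $O(1/S)$. All the terms with $s>V$ therefore contribute $O(1/V)$.

Fractions with $s\le V$ are $V^{-2}$-separated, and $\delta\le V^{-19}$. So at most one term remains, and it is $\ll(s+L|s\theta-v|)^{-1}\le\kappa(\theta)\le\kappa(\theta)^{1/4}$. If $|\theta|\le P^{-\eta}=V^{-10}$, this term must have $v/s=0/1$. It is then $\ll|\widehat F(0)|\le\|F\|_\times$, by \eqref{eq:auto}. Thus the sum in \eqref{eq:I} is $O(\gamma+V^{-1})$.
\end{proof}

\section{Type II sums beyond $P^{1/4}$}\label{sec:typeII}

\begin{proof}[Proof of Proposition \ref{prop:II}]
Put $T=M/q'$. Since $M\gg P^{1/2}$ and $N\ge P^{1/4}$, we have
\begin{equation}\label{eq:IIsizes}
M\ge q,\qquad T\gg V^{10},\qquad NT/q\asymp L,\qquad q/N^2\le V^{-10}.
\end{equation}
Fix a Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[1,2]$ and with $\widehat\omega$ supported in $[-1,1]$.

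\medskip
\textbf{Step 1: Removing $G$.}
Apply Cauchy--Schwarz in $m$ and split $m$ into classes modulo $q'$. The factor $G(mn)\overline{G(mn')}$ is constant on each class, so
\[
|\Sigma_{\mathrm{II}}|^2\ll M\sum_{n,n'\sim N}\ \sum_{y\bmod q'}\Bigg|\sum_{\substack{m\sim M\\ m\equiv y\bmod q'}}F(mn)\overline{F(mn')}\,e\Big(\frac{m(n-n')\theta}{qq'}\Big)\Bigg| .
\]
Apply Cauchy--Schwarz in $(n,n',y)$, and extend the sum to all $n,n'\in\Z$ with the weight $\omega(n/N)\omega(n'/N)$. Expand the square, and call the two copies of the inner variable $m$ and $m+tq'$. The sum over $n,n'$ is then $N^2|Z(m,t)|^2$, where
\[
Z(m,t)=\frac1N\sum_n\omega\Big(\frac nN\Big)\overline{F(mn)}\,F\big((m+tq')n\big)\,e\Big(\frac{tn\theta}q\Big).
\]
By symmetry we may take $t\ge0$. As $Z(m,t)$ has period $q$ in $m$, and $M\ge q$, we obtain
\begin{equation}\label{eq:fourth}
|\Sigma_{\mathrm{II}}|^4\ll\frac{P^4}T\sum_{0\le t\le T}\E_{m\bmod q}|Z(m,t)|^2 .
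\end{equation}
It suffices to show that the sum over $t$ is $O(T\gamma^4+TV^{-1/3})$.

\medskip
\textbf{Step 2: Expanding in fractions.}
We always have $Z(m,t)\ll1$, so we may discard the $t\le T/V$. Write $t=dt'$, where $(t',q)=1$ and every prime factor of $d$ divides $q$. By Rankin's trick, the number of $t\le T$ with $d>V$ is at most
\[
TV^{-1/2}\prod_{p\mid q}(1-p^{-1/2})^{-1}\ll TV^{-1/3}.
\]
We discard these as well.

For the remaining $t$, substitute $m\equiv t'u\pmod q$, so that $u$ is again uniform modulo $q$. Put
\[
\Phi_{d,u}(x)=\overline{F(ux)}\,F\big((u+dq')x\big).
\]
The point of the substitution is that $\Phi_{d,u}$ does not depend on $t'$. Lemma \ref{lem:poisson}, with $t'$ in place of $t$ and $\vartheta=d\theta$, gives
\begin{equation}\label{eq:Z}
Z(t'u,t)=\sum_{v/s:\ s\mid t'}\widehat{\Phi_{d,u}}(-v\bar s)\,\widehat\omega\Big(\frac{Nt}q\Big(\frac v{sd}-\theta\Big)\Big).
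\end{equation}
Every non-zero term satisfies
\begin{equation}\label{eq:close}
\Big|\frac v{sd}-\theta\Big|\le\frac q{Nt}\ll V^{-19}.
\end{equation}
Write \eqref{eq:Z} as $Z^\sharp+Z^\flat$, where $Z^\sharp$ contains the terms with $s\le V$ and $Z^\flat$ contains the others.

\medskip
\textbf{Step 3: Large denominators.}
Fix $d$ and $u$. By \eqref{eq:close}, the non-zero terms have $|v/s-d\theta|\le\delta$, where $\delta=V^2q/(NT)$. Let $Z_S$ be the sum of those with $s\sim S$, where $V\le S\le T$. By the divisor bound it has at most $P^{o(1)}(1+\delta S)$ terms. Each $s\sim S$ divides at most $T/(dS)$ values of $t'$. So Cauchy--Schwarz, Lemma \ref{lem:frac} and Parseval give
\begin{align*}
\sum_{t'}|Z_S|^2&\le P^{o(1)}(1+\delta S)\frac T{dS}\sum_{\substack{v/s:\ s\sim S,\ (s,q)=1\\|v/s-d\theta|\le\delta}}\big|\widehat{\Phi_{d,u}}(-v\bar s)\big|^2\\
&\le P^{o(1)}\frac T{dS}(1+\delta S)\Big(1+\frac{\delta S^2}q\Big)
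\le P^{o(1)}\frac Td\Big(\frac1V+\delta+\frac{V^2}N+\frac{V^4q}{N^2}\Big).
\end{align*}
The last bracket is $O(1/V)$ by \eqref{eq:IIsizes}. Summing over $d$ and dyadic $S$, and averaging over $u$, we find that $\sum_t\E_u|Z^\flat|^2\ll TV^{-1/2}$.

\medskip
\textbf{Step 4: Small denominators.}
In a term of $Z^\sharp$, the number $v/(sd)$ has denominator at most $V^2$. Such numbers are $V^{-4}$-separated. By \eqref{eq:close}, only one of them can occur, and it is the same for all $t$. If there is none then $Z^\sharp=0$. Otherwise call it $h/r$, in lowest terms.

Then $Z^\sharp$ has at most one term, so $Z^\sharp\ll1$. It vanishes unless $r\mid t$ and $t|\theta-h/r|\le q/N$. The number of such $t$ in $[1,T]$ is at most
\[
\min\Big(\frac Tr,\frac q{N|r\theta-h|}\Big)\ll\frac T{r+L\|r\theta\|}.
\]
Hence $\sum_t\E_u|Z^\sharp|^2\ll T\kappa(\theta)$.

Suppose finally that $|\theta|\le V^{-10}$. Then $h/r=0/1$, and in terms of $m=t'u$ we have
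\[
Z^\sharp\ll\big|\widehat{\Phi_{d,u}}(0)\big|=\big|\E_x\overline{F(mx)}F\big((m+tq')x\big)\big| .
\]
This vanishes unless $m$ is a unit, and it then equals $|\E_x\overline{F(x)}F(\lambda x)|$, where $(\lambda-1)m\equiv tq'\pmod q$. Fix $\lambda$ and let $k=(\lambda-1,q)$. The congruence forces $k\mid t$, and then has $k$ solutions $m$. So each $\lambda$ arises from at most $T$ pairs $(t,m)$. By \eqref{eq:auto}, we conclude that $\sum_t\E_u|Z^\sharp|^2\ll T\|F\|_\times^4$.

Steps 2, 3 and 4 together give the required bound for the sum in \eqref{eq:fourth}.
\end{proof}

\section{Computing the asymptotic}\label{sec:major}

We return to the notation of Section \ref{sec:frame} and prove Proposition \ref{prop:major}. We freely use the bound $m/\phi(m)\ll\LL$ for $m\le X$.

\subsection{Prime solutions of a congruence}
Fix $r\le R$ and $|\beta|\le R/L$, and put $g_j(x)=w_j(x/P_j)e(a_jx\beta/D)$. Let $\rho_r(b')$ be the proportion of triples $\mathbf u$ of units modulo $Dr$ for which $\ell(\mathbf u)\equiv b'\pmod{Dr}$. Every prime fails to divide some $a_j$, so $\rho_r(b')\le1/\phi(Dr)$.

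\begin{proposition}\label{prop:cong}
Let $b'\equiv b\pmod D$. For every fixed $E>0$,
\[
\sum_{\ell(\mathbf n)\equiv b'\bmod Dr}\ \prod_{j=1}^3\Lambda(n_j)g_j(n_j)=\rho_r(b')\prod_{j=1}^3\int g_j+O\Big(\frac{P_1P_2P_3}{D\LL^{E}}\Big).
\]
Under \textup{(Z)}, this holds with no condition on $(b,D)$.
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\LL^{-E'})$ for every fixed $E'$.

\medskip
\textbf{Step 1: A model.}
Let $m_j=Dr/|a_j|$, so that $P_j/m_j=L/r$. The congruence depends only on the classes $n_j\bmod m_j$. Each value of $n_j$ occurs in $O(P_1P_2P_3/(DP_j))$ of its solutions in the relevant range. We may therefore impose the conditions $(n_j,m_j)=1$, which remove only $O(\LL^2)$ prime powers.

The function $g_j$ has total variation $O(R)$, so
\begin{equation}\label{eq:ap}
\sum_{n\equiv x\bmod m_j}g_j(n)=\frac1{m_j}\int g_j+O(R).
\end{equation}
It follows that the proposition is true if each $\Lambda(n_j)$ is replaced by $\frac{m_j}{\phi(m_j)}1_{(n_j,m_j)=1}$. We shall compare the two sums.

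\medskip
\textbf{Step 2: Passing to a trace.}
Write $r=r_0r_1r_2r_3$, where $(r_0,D)=1$ and every prime factor of $r_k$ divides $a_k$ for $k=1,2,3$. Put $q_k=|a_k|r_k$, so that $Dr=r_0q_1q_2q_3$.

Restrict each $n_j$ to a reduced class $u_j\bmod r$. There are at most $R^3$ choices. The congruence modulo $r_0$ then holds either always or never. The congruences modulo the $q_k$ become \eqref{eq:three}, with $b_k=b'-a_ku_k$. Define
\[
f_j^{\,\prime}(n)=\Lambda(n)g_j(n)1_{(n,m_j)=1}1_{n\equiv u_j\bmod r},\qquad
f_j^\circ(n)=\frac{m_j}{\phi(m_j)}g_j(n)1_{(n,m_j)=1}1_{n\equiv u_j\bmod r}.
\]
We change $f_j^{\,\prime}$ to $f_j^\circ$ one index at a time. It then suffices to show that the trace in \eqref{eq:trace} is negligible when one $f_j$ equals $f_j^{\,\prime}-f_j^\circ$ and each of the others equals $f_j^{\,\prime}$ or $f_j^\circ$. The bounds \eqref{eq:sizes} are symmetric in the indices, so we may suppose that the difference has index $1$.

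All three kernels are $O(\LL)$ and are supported on pairs of units. Let $\{j,k,l\}=\{1,2,3\}$, let $F$ have period $q_k$, and let $G$ have period $q_l$, with $|G|\le1$. We claim that
\begin{equation}\label{eq:inverse}
\frac1{P_j}\sum_nf_j(n)F(n)G(n)\ll\LL^2\big(\|F\|_\times+\|F\|_\infty X^{-c}\big).
\end{equation}
By homogeneity we may assume that $\|F\|_\infty=1$. Use the setting of Section \ref{sec:setup} with $P=P_j$, $q=q_k$, $q'=m_j/q_k$, $\theta=\pm r\beta$ and $\eta=\eps/4$. By \eqref{eq:sizes}, we have $q,q'\le P^{1/2-\eta}$ and $|\theta|\le P^{-\eta}$.

Restrict $F$ to the units modulo $q$ which are congruent to $u_j$ modulo $r_k$. Regard $G$ as having period $q'$, and restrict it to the units congruent to $u_j$ modulo $r/r_k$. The restriction does not increase $\|F\|_\times$, because the indicator of a reduced class modulo $r_k$ is an average of unimodular multiples of characters. Now \eqref{eq:inverse} follows from Proposition \ref{prop:key} for $f_j^{\,\prime}$, and from the term $m=1$ of Proposition \ref{prop:I} for $f_j^\circ$.

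\medskip
\textbf{Step 3: Small conductors.}
Let $Y=\LL^{B_2}$, where $B_2$ is a large constant. On each space $L^2(\Z/q_k\Z)$, let $\Pi$ be the orthogonal projection onto the span of the characters of conductor at most $Y$. There are at most $Y^2$ of these. Let $\Pi'$ project onto the span of the other characters. As $K_1$ is supported on pairs of units,
\begin{equation}\label{eq:split}
K_1=\Pi K_1\Pi+\Pi K_1\Pi'+\Pi'K_1 .
\end{equation}

Let $\chi,\chi'$ be characters modulo $q_2,q_3$. Expand the condition $n\equiv u_1\pmod r$ in characters. Then $\E_{x,y}K_1(x,y)\chi(x)\chi'(y)$ becomes an average of unimodular multiples of sums
\begin{equation}\label{eq:entry}
\frac1{P_1}\sum_n\Big(\Lambda(n)-\frac{m_1}{\phi(m_1)}\Big)\psi(n)g_1(n),
\end{equation}
where $\psi$ is a character modulo $m_1$ of conductor at most $r\cond\chi\cond\chi'$.

For a character $\psi$ modulo $m_1$ of conductor at most $RY^2$, the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK} gives
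\[
\sum_{n\le x}\Lambda(n)\psi(n)=x1_{\psi\text{ principal}}+O(P_1\LL^{-E'})\qquad(x\ll P_1)
\]
for every fixed $E'$. By partial summation and \eqref{eq:ap}, the sum \eqref{eq:entry} is negligible for such $\psi$. Hence $\|\Pi K_1\Pi\|_{\op}$ is negligible. Since $\|K_2\|_{\HS},\|K_3\|_{\HS}\ll\LL$, so is the contribution of the first term of \eqref{eq:split} to the trace.

\medskip
\textbf{Step 4: Large conductors.}
This is the only step which uses the hypothesis on $(b,D)$. It gives $(b_k,q_k)\le r_k(b,a_k)\le R\LL^B$. Put $\xi=R\LL^B/Y$ and $W=K_1\Pi'J_3K_2$.

Let $G$ have period $q_1$, with $|G|\le1$, and put $F=J_3K_2G$. Then $F\ll\LL$. For a character $\chi$ modulo $q_3$ we have
\[
\widetilde F(\chi)=\frac{q_3}{\phi(q_3)}\,\E_yF_\chi(y)K_2G(y),\qquad\text{where } F_\chi(y)=\overline{\chi\big(\bar a_1(b_3-a_2y)\big)} .
\]
Suppose that $\cond\chi>Y$. By Lemma \ref{lem:jacobi}, we have $\widetilde{F_\chi}(\chi')\ll\LL\xi^{1/2}$ for every $\chi'$. So $\|F_\chi\|_\times\ll\LL\xi^{1/4}$ by \eqref{eq:times}, and then $\widetilde F(\chi)\ll\LL^C\xi^{1/4}$ by \eqref{eq:inverse} with $j=2$. It follows that
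\[
\|\Pi'F\|_\times\ll\LL^C\xi^{1/8},\qquad\text{while trivially}\qquad\|\Pi'F\|_\infty\ll\LL Y^2 .
\]
A second application of \eqref{eq:inverse}, now with $j=1$, gives $\E_xG'(x)WG(x)\ll\LL^C\xi^{1/8}$ for all $|G'|\le1$.

The kernel of $W$ is $O(\LL^2)$, because $\Pi'J_3$ is a contraction on $L^2$. Lemma \ref{lem:cut} therefore gives $\|W\|_{\op}\ll\LL^C\xi^{1/32}$. The trace norm of $W$ is at most $\|K_1\|_{\HS}\|K_2\|_{\HS}\ll\LL^2$. As $\|W\|_{\HS}^2$ is at most the product of these two norms, we have $\|W\|_{\HS}\ll\LL^C\xi^{1/64}$.

The second term of \eqref{eq:split} thus contributes at most $\|W\|_{\HS}\|K_3\|_{\HS}\ll\LL^C\xi^{1/64}$ to the trace. By cyclicity, the third contributes at most $\|K_3J_2\Pi'K_1\|_{\HS}\|K_2\|_{\HS}$. The transpose of $K_3J_2\Pi'K_1$ has the same form as $W$, with the indices $2$ and $3$ exchanged, so the same bound holds. Since $B_2$ is arbitrary, the trace is negligible. This proves the first assertion.

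\medskip
\textbf{Step 5: The variant under (Z).}
Under (Z), the explicit formula gives $\sum_{n\le x}\Lambda(n)\psi(n)=x1_{\psi\text{ principal}}+O(x^{1-\delta}\log^2(m_1x))$ for every $\psi$ modulo $m_1$. So \eqref{eq:entry} is always $O(X^{-c})$.

Let $F$ be the image under $K_1$, or under its transpose $K_1^{t}$, of a function bounded by $1$. Applying \eqref{eq:inverse} to $\overline F$ and using \eqref{eq:times}, we get
\[
\|F\|_2^2\ll\LL^C\big(\max_\chi|\widetilde F(\chi)|^{1/2}+X^{-c}\big).
\]
Taking $F=K_1\chi'$ shows that $\|K_1\chi'\|_2\ll X^{-c}$ for every character $\chi'$. Hence for any $|G|\le1$, the function $F=K_1^{t}G$ has $\widetilde F(\chi')\ll X^{-c}$ for all $\chi'$. The displayed bound then gives $\|K_1^{t}G\|_2\ll X^{-c}$. By Lemma \ref{lem:cut} we have $\|K_1\|_{\op}\ll X^{-c}$, so the trace is again negligible.
\end{proof}

\subsection{The singular series and integral}

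\begin{proof}[Proof of Proposition \ref{prop:major}]
Split $I(h/r+\beta)$ according to the class $k$ of $(\ell(\mathbf n)-b)/D$ modulo $r$, and apply Proposition \ref{prop:cong} with $b'=b+Dk$. This gives
\begin{equation}\label{eq:arc}
I(h/r+\beta)=P_1P_2P_3\Big(\Omega(L\beta)\sum_{k\bmod r}e(hk/r)\rho_r(b+Dk)+O\big(RD^{-1}\LL^{-E}\big)\Big),
\end{equation}
where $\Omega(y)=e(-yb/X)\prod_j\widehat{w_j}(-\operatorname{sgn}(a_j)y)$. By Fourier inversion,
\[
\int_{|y|\le R}\Omega(y)\,dy=\mathfrak J(b/X)+O(1/R).
\]

A direct count shows that $\sigma_p(b')/p$, with $\sigma_p$ as in \eqref{eq:sigma}, is the proportion of triples of units modulo $p$ with $\ell(\mathbf u)\equiv b'$. Some $a_j$ is prime to $p$, so $\ell(\mathbf u)$ is equidistributed among the lifts of this class to any higher power of $p$. Therefore
\[
\rho_r(b+Dk)=\frac1{Dr}\prod_{p\mid D}\sigma_p(b)\prod_{p\mid r,\ p\nmid D}\sigma_p(b+Dk).
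\]
Multiply by $e(hk/r)$, and sum over $k$ and over the reduced classes $h\bmod r$. Unless $r$ is squarefree and prime to $D$, the last product has a period in $k$ which properly divides $r$, and the result is zero. In the remaining case the sum factors over $p\mid r$. Since $\sigma_p$ has mean $1$, it equals
\[
\frac1D\prod_{p\mid D}\sigma_p(b)\prod_{p\mid r}\big(\sigma_p(b)-1\big).
\]
The first product is $O(\LL)$ and the second is at most $\phi(r)^{-2}$ in modulus. The sum over $r\le R$ is therefore $D^{-1}(\mathfrak S+O(\LL R^{-1/2}))$.

Now integrate \eqref{eq:arc} over $|\beta|\le R/L$ and sum over $h/r$. The set $\mathfrak M$ has measure $O(R^3/L)$, and $P_1P_2P_3/(DL)=X^2/D$. Taking $E=5B_1$ completes the proof.
\end{proof}

\end{document}
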